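# Unicity of Spatial Fixed Points in Coupled Scalar and Density-Valued Recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spatial fixed points of coupled recursions in the continuum limit. El-Khatib, Macris, Richardson and Urbanke proved unicity up to translation for *monotonic* fixed points of *scalar* systems, when the window has interval support and a finite first moment. We prove existence, monotonicity and unicity for a class of strictly monotone recursions whose state may be a vector or a probability density. The window is any even probability density, and the profile is only required to vanish at one end. The class contains exact belief-propagation density evolution for irregular LDPC codes on binary memoryless symmetric channels. At the potential threshold, the terminated recursion started from the appropriate step converges in shape to the unique fixed point. For scalar systems with flat or discontinuous update functions, we remove the moment condition from the unicity theorem and determine exactly when non-monotonic fixed points exist. We also show that these never minimize the potential, which answers a question of the same authors.

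## I. Introduction

Spatially coupled codes can be decoded by message passing up to the potential threshold of the underlying ensemble [3], [4], [5]. At this threshold, two fixed points of the uncoupled density evolution (DE) equations have equal potential. One expects the coupled system to have a stationary profile joining them, unique up to translation. This paper is concerned with the existence and unicity of that profile.

For scalar systems, existence was established in [2]. El-Khatib, Macris, Richardson and Urbanke [1] showed that the potential functional is displacement convex. They deduced that two monotonic interpolating fixed points are translates of each other [1, Prop. VII.4]. Their hypotheses are the strictly positive gap condition and a bounded window with interval support and finite first moment. They left open whether the potential can have a non-monotonic minimizer. Binary memoryless symmetric (BMS) channels enter their work only through a Gaussian approximation, since exact DE is infinite-dimensional. In the later work [6] on exact DE, the existence of a unique limiting shape is taken as an ansatz. We know of no previous proof of existence or unicity in that setting.

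Related results are known for phase transition models. Convexity in the inverse profile goes back to Alberti and Bellettini [8], and Alberti [9] proved monotonicity and unicity of minimizers for a one-component energy. Carlen et al. [10] treated monotonic critical points of that energy and of a two-species model. Comparison methods such as [11] also handle travelling waves, but they use the stability of the two limiting states.

We prove three main propositions.

- **Proposition IV.1** covers all the scalar systems of [1, Prop. VII.4]. It gives existence and unicity without boundedness or moment conditions on the window. It characterizes the systems with non-monotonic fixed points, and it excludes non-monotonic minimizers.
- **Proposition VI.1** covers strictly monotone systems with a partially ordered state space of any dimension. For every window, there is at most one non-zero fixed point vanishing at $-\infty$, up to translation. Monotonicity and the existence of a limit at $+\infty$ are conclusions, and no stability is assumed. The proposition also gives a necessary and sufficient condition for existence, and a convergence result.
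- **Proposition VII.2** applies this to exact DE on BMS channels, for every LDPC ensemble of positive design rate with variable degrees at least three.

The proofs replace a fixed point by its running supremum. This envelope is monotonic but, a priori, only satisfies the DE equations as inequalities. A spatial integration identity forces equality. The identity is due to [2] for scalar profiles. Kasai [7, Lemma 3.1] recently gave it for vector profiles and used it to prove decoding below threshold. Our contribution is to exploit its equality case for envelopes. Ordering two solutions through their maximum is familiar from Aubry–Mather theory [13], and we finish with a sliding argument in the manner of [12]. For BMS channels, we use the idea of Yu and Polyanskiy [14] that belief propagation turns degradation into strict inequalities between $\beta$-curves.

Section II describes the two classes of systems. Sections III and IV treat the scalar class, and Sections V and VI the ordered class. Section VII concerns BMS channels. Section VIII gives further examples and shows what fails without the hypotheses.

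## II. Set Up and Potential Functions

A *window* is any even probability density $w$ on $\mathbb R$. We write $p^w$ for the convolution of $p$ with $w$, and set
$$\Omega(x)=\int_{-\infty}^x w(y)\,dy,\qquad C_w=\int_{\mathbb R}|x|\,w(x)\,dx\in(0,\infty].$$
The *interval support condition* holds if, for some $W\in(0,\infty]$, the window is positive on $(-W,W)$ and zero off $[-W,W]$. The coupled DE equations are
$$g=h_g(f^w),\qquad f=h_f(g^w).\tag{1}$$

If $p$ is bounded and measurable, then $p^w$ is continuous and inherits any limit of $p$ at $\pm\infty$. If $p$ is also non-decreasing, the measure $dp^w$ has density $\int w(x-y)\,dp(y)$. Fubini's theorem then gives the first identity below, for bounded measurable $q$. When $q$ is non-decreasing too, integration by parts gives the second:
$$\int q\,dp^w=\int q^w\,dp,\qquad \int q\,dp^w+\int p\,dq^w=\big[pq\big]_{-\infty}^{+\infty}.\tag{2}$$

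### A. Scalar systems

Let $h_f,h_g:[0,1]\to[0,1]$ be non-decreasing and fix $0$ and $1$. As in [1], [2], put
$$\phi(u,v)=\int_0^u h_g^{-1}+\int_0^v h_f^{-1}-uv.$$
The *strictly positive gap condition* (SPGC) says that $\phi$ vanishes at $(0,0)$ and $(1,1)$ and is positive elsewhere on $[0,1]^2$. Evaluating $\phi$ on the sides of the square shows that it forces
$$h_f(0+)=h_g(0+)=0,\qquad h_f(1-)=h_g(1-)=1.\tag{3}$$
We write $v\doteqdot h(u)$ for $v\in[h(u-),h(u+)]$, where $h(0-)=0$ and $h(1+)=1$.

*Definition:* A pair of measurable profiles $f,g:\mathbb R\to[0,1]$ is a *consistent fixed point* (CFP) if $f\doteqdot h_f(g^w)$ and $g\doteqdot h_g(f^w)$ almost everywhere. A pair is *interpolating* if both profiles tend to $0$ at $-\infty$ and to $1$ at $+\infty$. It is *saturated* if they equal these limits outside a bounded interval. A *front* is a non-decreasing interpolating CFP.

Scalar profiles that agree almost everywhere are identified. The potential functional is
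$$\mathcal W(f,g)=\iint_{\mathbb R^2}w(x-y)\,\phi(g(x),f(y))\,dx\,dy.\tag{4}$$
Integrating over $y$ gives the expression for $\mathcal W$ in the proof of [1, Lemma II.2].

We use one result of [1, Props. IV.1 and VI.1]. *Under the SPGC, if $w$ is bounded and $C_w<\infty$, then some front minimizes $\mathcal W$ among interpolating pairs.*

### B. Ordered systems

Let $I$ be a finite or countable set, with weights $\gamma_k>0$ summing to one. Put
$$\langle a,b\rangle=\sum_k\gamma_ka_kb_k,\qquad H(a)=\sum_k\gamma_ka_k.$$
The state space is a convex set $\mathcal X\subset[0,1]^I$ containing $0$, compact for the metric $\sum_k\gamma_k|a_k-b_k|$. It carries a partial order $\preceq$. We write $a\prec b$ when $a\preceq b$ and $a\neq b$.

*Definition:* Continuous maps $h_f,h_g:\mathcal X\to\mathcal X$ fixing $0$ form an *ordered system* if the following hold.

- **(A1)** The set $\{(a,b):a\preceq b\}$ is closed and convex, $0$ is the least element, and $a\preceq b$ implies $a_k\le b_k$ for all $k$.
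- **(A2)** Every non-empty compact $K\subset\mathcal X$ has a least upper bound. For a decreasing sequence of such sets, $\sup K_n\to\sup\bigcap_nK_n$.
- **(A3)** There is a function $F$ with $F(0)=0$ and $F(b)-F(a)=\int_0^1\langle h_f(a+s(b-a)),b-a\rangle\,ds$. There is a function $G$ related to $h_g$ in the same way.
- **(A4)** If $a\prec b$, then $h_g(a)\prec h_g(b)$ and $h_f(a)\prec h_f(b)$, and moreover $h_f(a)_k<h_f(b)_k$ for every $k$.
- **(A5)** If $b$ is an upper bound of a non-empty compact set $K$ and $\sup h_f(K)=h_f(b)$, then $b\in K$.

*Example:* Take $\mathcal X=[0,1]^n$ with the coordinatewise order. Then (A1) and (A2) hold, and (A3) is the gradient condition of [5]. Condition (A5) follows from (A4), because the first coordinate of $h_f$ attains its maximum on $K$.

An *uncoupled fixed point* is a pair $(u,v)$ with $u=h_g(v)$ and $v=h_f(u)$. Pairs are ordered componentwise. The potential function is
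$$U(u,v)=\langle u,v\rangle-F(u)-G(v).$$
It is continuous. In the scalar case it equals $\phi$ at uncoupled fixed points.

*Definition:* The *gap condition* holds if $U\ge0$ at every uncoupled fixed point. We denote by $Z$ the set of non-zero uncoupled fixed points with $U=0$.

*Definition:* A measurable pair $f,g:\mathbb R\to\mathcal X$ is a *fixed point* (FP) if (1) holds everywhere. It is a *subsolution* if $f\preceq h_f(g^w)$ and $g\preceq h_g(f^w)$ everywhere, and a *supersolution* if both inequalities are reversed. A FP is *anchored* if it tends to $0$ at $-\infty$ and is not identically zero.

Convolution acts coordinatewise and preserves $\preceq$, by (A1). Every FP is continuous, and a pair that solves (1) almost everywhere agrees almost everywhere with a FP.

## III. Envelopes of Scalar Profiles

For a scalar profile $p$, define its envelope by $\bar p(x)=\operatorname{ess\,sup}_{y<x}p(y)$. It is non-decreasing, and $p\le\bar p$ almost everywhere. For a pair $f,g$, let
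$$X(v)=\inf\{x:\bar f(x)>v\},\qquad Y(u)=\inf\{x:\bar g(x)>u\}.$$

**Lemma III.1.** *Assume the SPGC. Let $f,g$ be a non-zero CFP tending to $0$ at $-\infty$. Then $\bar f,\bar g$ is a front, and*
$$\int(\bar f-f)\,d\bar g^w=\int(\bar g-g)\,d\bar f^w=0.\tag{5}$$
*Moreover, for almost all $u$ and $v$, the function $P(u,v)=\Omega(X(v)-Y(u))$ satisfies*
$$\int_0^1P(u',v)\,du'=h_f^{-1}(v),\qquad\int_0^1(1-P(u,v'))\,dv'=h_g^{-1}(u).\tag{6}$$

*Proof:* Put $v_+=\bar f(+\infty)$ and $u_+=\bar g(+\infty)$. Let $v\in(0,v_+)$ be a continuity point of $h_f^{-1}$. Then $X(v)$ is finite.

Almost everywhere to the left of $X(v)$ we have $f\le v$, and hence $g^w\le h_f^{-1}(v)$. Every right neighborhood of $X(v)$ contains a set of positive measure where $f>v$, and hence $g^w\ge h_f^{-1}(v)$. By continuity,
$$g^w(X(v))=h_f^{-1}(v).\tag{7}$$
The measure $d\bar f$ is the image under $X$ of Lebesgue measure on $(0,v_+)$. Therefore
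$$\int_0^{v_+}h_f^{-1}=\int g^w\,d\bar f=\int g\,d\bar f^w.$$
Add the corresponding identity for $h_g^{-1}$, and subtract the second identity of (2) for $\bar f,\bar g$. This gives
$$\phi(u_+,v_+)+\int(\bar f-f)\,d\bar g^w+\int(\bar g-g)\,d\bar f^w=0.$$
All three terms are non-negative, so all vanish. This proves (5), and the SPGC gives $u_+=v_+=1$.

By (2) and (5), we have $\int(\bar g^w-g^w)\,d\bar f=0$. Thus (7) holds with $\bar g$ in place of $g$ for almost all $v$. This is the first equation in (6), and the second is symmetric.

Finally, fix $x$. For almost all $v<\bar f(x)$ we have $h_f^{-1}(v)=\bar g^w(X(v))\le\bar g^w(x)$, so $v\le h_f(\bar g^w(x)+)$. For almost all $v>\bar f(x)$ we get $v\ge h_f(\bar g^w(x)-)$ in the same way. Hence $\bar f(x)\doteqdot h_f(\bar g^w(x))$, and similarly for $\bar g$. ∎

A front is its own envelope, so every front satisfies (6). Integrating (6) gives a form of the spatial integration identity of [2]:
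$$\phi(u,v)=\iint_{u'>u,\ v'<v}P\,du'dv'+\iint_{u'<u,\ v'>v}(1-P)\,du'dv'.\tag{8}$$
The next lemma is [1, Lemma VII.2]. We include a proof because our windows are more general.

**Lemma III.2.** *Assume the SPGC and the interval support condition, and consider a front. Each $v\in(0,1)$ has a neighborhood $N$ and a non-empty open interval $J\subset(0,1)$ such that $|X(v')-Y(u')|<W$ for all $(u',v')\in J\times N$. The same holds with the roles of $u$ and $v$ exchanged.*

*Proof:* The inequality $|X-Y|<W$ is equivalent to $0<P<1$. The function $P$ is non-increasing in $u$ and non-decreasing in $v$. Let $\ell(v)$ and $r(v)$ be the lengths of the initial intervals $\{u:P(u,v)=1\}$ and $\{u:P(u,v)>0\}$. Both are non-decreasing in $v$.

If $r(v-)\le\ell(v+)$, then both integrals in (8) vanish at $u=r(v-)$, contrary to the SPGC. So $\ell(v+)<r(v-)$. Take $J$ with closure inside $(\ell(v+),r(v-))$, and take $N$ small enough. ∎

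## IV. Unicity for Scalar Systems

We can now describe the fixed points and minimizers of a scalar system.

**Proposition IV.1.** *Assume the SPGC and the interval support condition.*

*(a) There is a front $f_*,g_*$, and it is unique up to translation.*

*(b) An interpolating CFP other than a translate of $f_*,g_*$ exists if and only if $W<\infty$ and $f_*,g_*$ is saturated.*

*(c) If $C_w<\infty$, every minimizer of $\mathcal W$ among all interpolating pairs is a translate of $f_*,g_*$.*

*Proof of (a):* Consider two fronts, indexed by $0$ and $1$, and put $\delta_f=X_1-X_0$ and $\delta_g=Y_1-Y_0$. By (6), $P_0$ and $P_1$ have the same marginals. Hence
$$\iint_{(0,1)^2}(P_1-P_0)\,\big(\arctan\delta_f(v)-\arctan\delta_g(u)\big)\,du\,dv=0.$$
Without the arctangent, this integral would formally be the change in slope of $\mathcal W$ along the displacement interpolation of [1]. The bounded test function removes all integrability requirements.

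Since $P_1=\Omega(X_0-Y_0+\delta_f-\delta_g)$, the integrand is non-negative. It is positive wherever $|X_0-Y_0|<W$ and $\delta_f\ne\delta_g$. Thus $\delta_f(v)=\delta_g(u)$ almost everywhere on each rectangle of Lemma III.2. It follows that $\delta_f$ is essentially constant near each point of $(0,1)$, and hence on all of $(0,1)$. The same holds for $\delta_g$, and the two constants agree. This proves unicity.

For existence, we first note that every front satisfies
$$\phi(g(z),f(z))\le\Omega(-L)+f(z+L)-f(z-L)\qquad(z\in\mathbb R,\ L>0).\tag{9}$$
Indeed, take $(u,v)=(g(z),f(z))$ in (8). Both integrands are at most $\Omega(-L)$ unless $v'\in[f(z-L),f(z+L)]$.

Choose bounded, compactly supported windows $w_n\to w$ in $L^1$. Each has a front $f_n,g_n$, by the result quoted from [1]. Translate it so that $f_n+g_n\le1$ on $x<0$ and $f_n+g_n\ge1$ on $x>0$. By Helly's theorem, a subsequence converges pointwise to a non-decreasing pair $f,g$.

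The convolutions converge pointwise and the relation $\doteqdot$ is closed. So $f,g$ is a CFP for $w$, and it satisfies (9). Letting $z\to\pm\infty$ and then $L\to\infty$ shows that $\phi$ vanishes at both limits of the pair. By the SPGC and the centering, these limits are $(0,0)$ and $(1,1)$. ∎

*Proof of (b):* Let $f,g$ be an interpolating CFP. By Lemma III.1 and (a), we may translate it so that its envelope is $f_*,g_*$.

The measure $dg_*^w$ has density $\int_0^1w(x-Y(u))\,du$. This density is positive wherever $0<g_*^w(x)<1$. Otherwise $|x-Y(u)|\ge W$ for almost all $u$, with both signs occurring. Then $Y$ would jump by at least $2W$ at a point of $(0,1)$, which Lemma III.2 excludes.

By (5), $f=f_*$ almost everywhere on $\{0<g_*^w<1\}$. On $\{g_*^w=0\}$ we have $f\le f_*=0$, by (3). Using (3) once more, we obtain for almost all $x$
$$f(x)\ne f_*(x)\ \Rightarrow\ g_*^w(x)=f_*(x)=1,\qquad g(x)\ne g_*(x)\ \Rightarrow\ f_*^w(x)=g_*(x)=1.\tag{10}$$

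Suppose that $f,g$ is not a front. Then (10) shows that $W<\infty$ and that $f_*=g_*=1$ on a right half-line. Now apply the reflection $p(x)\mapsto1-p(-x)$, $h(u)\mapsto1-h(1-u)$. It preserves CFPs and changes $\phi(u,v)$ into $\phi(1-u,1-v)$. The same argument therefore shows that $f_*=g_*=0$ on a left half-line. So the front is saturated.

Conversely, suppose that $W<\infty$ and that the front is saturated off $[-K,K]$. Take $M>K+2W$ and set
$$\tau(x)=\begin{cases}x,&x\le M,\\2M-x,&M\le x\le3M,\\x-4M,&x\ge3M.\end{cases}$$
For $p=f_*$ or $p=g_*$ we have $(p\circ\tau)^w=p^w\circ\tau$. At distance at least $W$ from the turning points, this follows from evenness of $w$. Near a turning point, both sides equal $1$ or both equal $0$. Thus $f_*\circ\tau,\ g_*\circ\tau$ is a non-monotonic interpolating CFP. ∎

*Proof of (c):* Let $f,g$ be a minimizer. Its potential is finite, since a pair of unit steps has potential $C_w/2$.

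After integration over $y$, the integrand of (4) depends on $g(x)$ only through $\int_0^{g(x)}h_g^{-1}-g(x)f^w(x)$. This is minimal exactly when $g(x)\doteqdot h_g(f^w(x))$. If that relation failed on a set of positive measure, changing $g$ on a bounded part of the set would lower $\mathcal W$. The same applies to $f$. So $f,g$ is a CFP, and (10) holds after a translation.

By (10), for almost all $(x,y)$ with $|x-y|<W$, either
$$(g(x),f(y))=(g_*(x),f_*(y))\qquad\text{or}\qquad(g_*(x),f_*(y))=(1,1).$$
In both cases $\phi(g(x),f(y))\ge\phi(g_*(x),f_*(y))$. Minimality forces equality almost everywhere on the strip. In the second case, the SPGC then gives $g(x)=f(y)\in\{0,1\}$.

Hence $g_*(x)-g(x)=f_*(y)-f(y)$ almost everywhere on the strip. Covering the diagonal by overlapping squares shows that both differences equal a single constant almost everywhere. The limits at $-\infty$ show that this constant is zero. ∎

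## V. Subsolutions and Fixed Points

We turn to ordered systems, where profiles have no inverse functions. The aim of this section is to show that the envelope of two FPs is one of them, unless it is constant.

For a non-decreasing pair, put $U_\pm=U(g(\pm\infty),f(\pm\infty))$ and define
$$\mathcal D(z)=\sum_k\gamma_k\Big\{\int_z^\infty\big(f-h_f(g^w)\big)_k\,dg_k^w+\int_z^\infty\big(g-h_g(f^w)\big)_k\,df_k^w\Big\},$$
$$E=\langle f,g^w\rangle+\langle g,f^w\rangle-\langle f,g\rangle-F(g^w)-G(f^w).$$
Note that $E(\pm\infty)=U_\pm$. We need the following version of the identities in [2], [7].

**Lemma V.1.** *Every non-decreasing pair satisfies*
$$\mathcal D(-\infty)=U_+-U_-.\tag{11}$$
*If the pair is right-continuous, then for all $z\in\mathbb R$ and $L>0$,*
$$E(z)+\mathcal D(z)\le U_++\Omega(-L)+H(f(z+L))-H(f(z-L)).\tag{12}$$

*Proof:* See Appendix A. ∎

**Lemma V.2.** *Assume the gap condition. A constant subsolution or supersolution $(u,v)$ has $U(u,v)\ge0$. Equality implies $(u,v)\in Z\cup\{0\}$.*

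*Proof:* Put $v'=h_f(u)$ and $u'=h_g(v')$. For a subsolution, $v\preceq v'$ and $u\preceq h_g(v)\preceq u'$. For a supersolution these inequalities are reversed. In both cases (A1), (A3) and (A4) give
$$U(u,v')-U(u,v)=\int_0^1\langle u-h_g(v+s(v'-v)),v'-v\rangle\,ds\le0,$$
$$U(u',v')-U(u,v')=\int_0^1\langle h_f(u)-h_f(u+s(u'-u)),u'-u\rangle\,ds\le0.$$
By (A4), the second inequality is strict unless $u'=u$. In that case $h_g(v)=h_g(v')$, so $v=v'$ and $(u,v)$ is an uncoupled fixed point.

The pair $(u',v')$ is of the same type as $(u,v)$. Iterating gives a monotonic sequence along which $U$ does not increase. Its limit is an uncoupled fixed point, where $U\ge0$. Both claims follow. ∎

**Lemma V.3.** *Let $f,g$ be a non-decreasing subsolution or supersolution. Suppose that its limits at $\pm\infty$ are distinct uncoupled fixed points with $U_+=U_-$. Then $f,g$ is a FP, and $f$, $g$ and $g^w$ are strictly increasing.*

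*Proof:* We treat subsolutions. For supersolutions, reverse the inequalities in (13). Put $\tilde f=h_f(g^w)$. Then
$$f\preceq\tilde f,\qquad g\preceq h_g(f^w)\preceq h_g(\tilde f^w),\tag{13}$$
and $\tilde f$ has the same limits as $f$. Apply (11) to $\tilde f,g$. All the integrands have one sign, so for each $k$,
$$g_k=h_g(\tilde f^w)_k\quad\text{almost everywhere for }d\tilde f_k^w.\tag{14}$$

For a non-decreasing profile $p$, let $\Sigma(p)$ be the closed set of points near which $p$ is not constant. For $\mathcal X$-valued $p$, this is the support of $d(H\circ p)$. Let $S=-S$ be the support of the measure $w(x)\,dx$. Then $\Sigma(p^w)=\overline{\Sigma(p)+S}$.

By (A4), $\Sigma(\tilde f_k)=\Sigma(g^w)$ for every $k$. Hence all the measures in (14) have the same support,
$$\Sigma=\overline{\Sigma(g)+S+S}.$$

We claim that $\Sigma\subset\Sigma(g)$. Suppose that $g$ is constant on an open interval $N$ meeting $\Sigma$. By (14) and continuity, $h_g(\tilde f^w)$ is constant on $\Sigma\cap N$. The measures have no atoms, so $\Sigma\cap N$ contains three points $x_1<x_2<x_3$. Then $\tilde f^w(x_1)\prec\tilde f^w(x_3)$, which contradicts (A4).

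Thus $\Sigma(g)+S+S\subset\Sigma(g)$. The set $S$ has positive measure, so by Steinhaus's theorem $S+S=S-S$ contains an interval around $0$. Also $\Sigma(g)$ is non-empty, because distinct uncoupled fixed points differ in both components. Therefore $\Sigma(g)=\Sigma=\mathbb R$, and $g$, $g^w$ and $\tilde f$ are strictly increasing.

Now (14) says that the monotonic function $g_k$ agrees with a continuous function on a dense set. Hence $g=h_g(\tilde f^w)$ everywhere. By (13) and (A4), $f^w=\tilde f^w$. Since $f\preceq\tilde f$, this gives $f=\tilde f$ almost everywhere. Equality holds everywhere because $f$ is monotonic and $\tilde f$ is continuous. ∎

**Lemma V.4.** *Assume the gap condition. A non-constant, non-decreasing subsolution with left limit in $Z\cup\{0\}$ is a strictly increasing FP with right limit in $Z$.*

*Proof:* The right limit is a constant subsolution, and (11) gives $U_+\le0$. Apply Lemma V.2 and then Lemma V.3. ∎

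We now define envelopes. Let $f_0,g_0$ and $f_1,g_1$ be FPs whose limits at $-\infty$ are $0$ and $\zeta\in Z\cup\{0\}$, respectively. Put
$$\bar f(x)=\sup\{f_i(y):i\in\{0,1\},\ -\infty\le y\le x\},$$
and define $\bar g$ in the same way. The sets involved are compact. By (A2), the envelope $\bar f,\bar g$ is well defined and non-decreasing, with left limit $\zeta$.

**Lemma V.5.** *Assume the gap condition. The envelope is either constant, or strictly increasing and equal to one of the two FPs.*

*Proof:* For $y\le x$ we have $f_i(y)=h_f(g_i^w(y))\preceq h_f(\bar g^w(x))$. Thus $\bar f\preceq h_f(\bar g^w)$, and similarly $\bar g\preceq h_g(\bar f^w)$. Suppose that the envelope is not constant. By Lemma V.4, it is a strictly increasing FP.

Let $K=\{g_i^w(y):i\in\{0,1\},\ -\infty\le y\le0\}$ and $b=\bar g^w(0)$. Then $b$ is an upper bound of $K$, and
$$\sup h_f(K)=\bar f(0)=h_f(b).$$
By (A5), $b=g_i^w(y)\preceq\bar g^w(y)$ for some $i$ and some $y\le0$. Since $\bar g^w$ is strictly increasing, $y=0$. Hence $f_i(0)=\bar f(0)$.

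Suppose that $f_i(x)=\bar f(x)$ at some point $x$. Then (A4) gives $g_i^w(x)=\bar g^w(x)$. The profiles $g_i\preceq\bar g$ are continuous, so they agree on $x+S$. Repeating the argument with the other equation gives $f_i=\bar f$ on $x+S+S$. As $S+S$ contains an interval around $0$, we get $f_i=\bar f$ everywhere, and then $g_i=\bar g$. ∎

## VI. Existence and Unicity for Ordered Systems

To construct a FP we use the terminated recursion
$$f^0=v^0\,\mathbb 1_{[0,\infty)},\qquad g^t=h_g((f^t)^w),\qquad f^{t+1}=\mathbb 1_{[0,\infty)}\,h_f((g^t)^w).\tag{15}$$
In coding terms, the bits at negative positions are known. The corresponding uncoupled iterates are $u^t=h_g(v^t)$ and $v^{t+1}=h_f(u^t)$.

**Proposition VI.1.** *Consider an ordered system satisfying the gap condition, and any window.*

*(a) Every anchored FP is strictly increasing, and any two anchored FPs are translates of each other.*

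*(b) An anchored FP exists if and only if $Z$ has a minimal element $(u_*,v_*)$. This element is then the least element of $Z$, and it is the limit of the FP at $+\infty$.*

*(c) In that case, suppose that $v^1\preceq v^0$ and $v^t\to v_*$, as holds for $v^0=v_*$. Then there are positions $x_t\to+\infty$ such that $f^t(\cdot+x_t),\ g^t(\cdot+x_t)$ converges uniformly to an anchored FP.*

*Proof of (a):* Apply Lemma V.5 to two copies of an anchored FP. The envelope is non-zero and has left limit $0$, so it is not constant. Hence the FP equals its envelope and is strictly increasing.

Now take two anchored FPs and translate the second by $s$. By Lemma V.5, one of them dominates the other. The closed sets
$$\{s:f_0\preceq f_1(\cdot+s)\},\qquad\{s:f_1(\cdot+s)\preceq f_0\}$$
therefore cover $\mathbb R$. If the first were all of $\mathbb R$, letting $s\to-\infty$ would give $f_0=0$. If the second were, we would get $f_1=0$ in the same way. So both are non-empty, and by connectedness they intersect. At a common point, $f_0=f_1(\cdot+s)$, and hence $g_0=g_1(\cdot+s)$. ∎

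*Proof of (b) and (c):* Suppose that an anchored FP exists. Its right limit belongs to $Z$, by (a) and Lemma V.4. Take any $\zeta\in Z$, and form the envelope of this FP and the constant FP $\zeta$. Its left limit is $\zeta\ne0$, so it is not the anchored FP. By Lemma V.5 it is constant. Thus the anchored FP lies below $\zeta$, and its right limit is the least element of $Z$.

Conversely, let $(u_*,v_*)$ be minimal in $Z$, and take $v^0$ as in (c). By induction, the pair $f^t,g^t$ is right-continuous, non-decreasing in $x$ and non-increasing in $t$. Its limits are $0$ and $(u^t,v^t)$.

We first show that it tends to zero pointwise, by the argument used below threshold in [7]. Its limit as $t\to\infty$ is a non-decreasing subsolution whose $f$-component vanishes on $x<0$. That limit is not strictly increasing, so it is zero by Lemma V.4.

Since $g^t$ is continuous and $u^t\succeq u_*\ne0$, we can choose $x_t$ with $H(g^t(x_t))=H(u_*)/2$. Pointwise convergence to zero implies $x_t\to+\infty$.

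By Helly's theorem and a diagonal argument, every subsequence of $f^t(\cdot+x_t),\ g^t(\cdot+x_t)$ has a further subsequence converging pointwise to a non-decreasing pair $f,g$. On $[0,\infty)$ we have $f^t\succeq f^{t+1}=h_f((g^t)^w)$. Hence $f,g$ is a supersolution on all of $\mathbb R$. It lies below $(u_*,v_*)$ and satisfies
$$H(g(0))=H(u_*)/2.\tag{16}$$

For the pair $f^t,g^t$ we have $\mathcal D\ge0$ on $[0,\infty)$, and $U_+=U(u^t,v^t)\to0$. Apply (12) at $z+x_t$ and pass to the limit. The pair $f,g$ then satisfies
$$E(z)\le\Omega(-L)+H(f(z+L))-H(f(z-L)).$$
Letting $z\to\pm\infty$ and then $L\to\infty$ gives $U_\pm\le0$ for this pair.

Both limits of $f,g$ are constant supersolutions, so they lie in $Z\cup\{0\}$ by Lemma V.2. By minimality, each is $0$ or $(u_*,v_*)$. By (16), the left limit is $0$ and the right limit is $(u_*,v_*)$. Lemma V.3 now shows that $f,g$ is an anchored FP. This completes (b).

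By (a), only one anchored FP satisfies (16), so the whole sequence converges pointwise. In each coordinate, the functions are monotonic, the limit is continuous, and the values at $\pm\infty$ converge. The convergence is therefore uniform in each coordinate, and hence in the metric of $\mathcal X$. ∎

## VII. LDPC Code Ensembles on BMS Channels

We now show that exact DE is an ordered system. We begin with standard facts from [15, Ch. 4] and [4, Sec. II].

A symmetric density $a$ is the law of a log-likelihood ratio $\alpha\in(-\infty,\infty]$. It is determined by the law of $D_a=|\tanh(\alpha/2)|$, which can be any probability law on $[0,1]$. We identify $a$ with the sequence
$$a_k=1-\mathbb E D_a^{2k},\qquad\text{with weights}\quad\gamma_k=\frac1{2k(2k-1)\ln2},\quad k\ge1.$$
This gives a compact convex set $\mathcal X$, whose topology is weak convergence. The functional $H$ is the entropy. The perfect density $\Delta_\infty$ is the point $0$, and the useless density $\Delta_0$ has all coordinates equal to $1$.

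Write $a\preceq b$ when $b$ is degraded with respect to $a$. In terms of the curves $\beta_a(s)=\mathbb E\max(D_a,s)$, this reads
$$a\preceq b\iff\beta_a\ge\beta_b\ \text{ on }[0,1].$$

The variable-node and check-node operations $\circledast$ and $\boxast$ are commutative, associative, bilinear, continuous and order-preserving. They satisfy
$$1-(a\boxast b)_k=(1-a_k)(1-b_k),\qquad H(a\circledast b)+H(a\boxast b)=H(a)+H(b).$$
Together these give $H(a\circledast b)=\langle a,b\rangle$.

Let $\lambda(s)=\sum_{d\ge2}\lambda_ds^{d-1}$ and $\rho(s)=\sum_{d\ge2}\rho_ds^{d-1}$ be the edge degree polynomials, and let $c$ be the channel density. The DE maps are
$$h_f(u)=\sum_d\lambda_d\,c\circledast u^{\circledast(d-1)},\qquad h_g(v)=\sum_d\rho_d\,v^{\boxast(d-1)}.\tag{17}$$

**Lemma VII.1.** *If $\lambda_2<1$ and $c\ne\Delta_\infty$, then (17) is an ordered system.*

*Proof:* The map $a\mapsto\beta_a$ is affine and continuous, and
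$$1-a_k=2k(2k-1)\int_0^1s^{2k-2}(\beta_a(s)-s)\,ds.$$
This gives (A1). It also shows that $a\prec b$ implies $a_k<b_k$ for *every* $k$. Condition (A2) is verified in Appendix B.

We have $h_g(v)_k=1-\rho(1-v_k)$. Together with $H(a\circledast b)=\langle a,b\rangle$, this gives (A3) with
$$F(u)=\sum_d\frac{\lambda_d}{d}H(c\circledast u^{\circledast d}),\qquad G(v)=\sum_k\gamma_k\int_0^{v_k}(1-\rho(1-s))\,ds.$$
It also shows that $h_g$ is strictly order-preserving. The remaining conditions follow from a claim.

*Claim.* For every $b\ne0$ there is a point $s_b\in[0,1)$ in the support of $D_{h_f(b)}$ such that
$$\beta_{h_f(a)}(s_b)>\beta_{h_f(b)}(s_b)\qquad\text{for all }a\prec b.\tag{18}$$

It is essential that $s_b$ does not depend on $a$.

To prove the claim, recall that $\beta_a(0)$ equals one minus twice the error probability. When a bit is observed through two binary symmetric channels, the optimal decision follows the more reliable one. Taking mixtures, we obtain for any $a,b$, with $D_a$ and $D_b$ independent,
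$$\beta_{a\circledast b}(0)=\mathbb E\max(D_a,D_b)=\mathbb E\beta_a(D_b)=1-\int_0^1\beta_a'\beta_b'.\tag{19}$$
The last equality holds because $\beta_a'$ is the distribution function of $D_a$.

Let $a\prec b$, and put $\eta=\beta_{a\circledast a}-\beta_{b\circledast b}\ge0$. By (19) and $a\circledast a\preceq a\circledast b$,
$$0<\int_0^1(\beta_a'-\beta_b')^2=2\beta_{a\circledast b}(0)-\beta_{a\circledast a}(0)-\beta_{b\circledast b}(0)\le\eta(0).$$
So $\eta$ is positive on a neighborhood of $0$.

Fix $d\ge3$ with $\lambda_d>0$, and set $q=c\circledast b^{\circledast(d-3)}$. For a symmetric density other than $\Delta_\infty$, the part of its support lying in $\mathbb R$ is non-empty and symmetric about $0$. The support of a $\circledast$-product contains the sum of the supports. Choose a finite point $\alpha_0$ in the support of $q$, and put $s_b=|\tanh(\alpha_0/2)|$.

The support of $b\circledast b$ contains $0$. So $\alpha_0$ lies in the support of $q\circledast b\circledast b$, and hence in that of $h_f(b)$. Thus $s_b$ lies in the support of $D_{h_f(b)}$.

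Let $e$ be the binary symmetric channel with $D_e=s_b$. Its support is $\{\pm\alpha_0\}$, so $0$ lies in the support of $D_{q\circledast e}$. Applying (19) twice gives
$$\beta_{q\circledast a\circledast a}(s_b)-\beta_{q\circledast b\circledast b}(s_b)=\mathbb E\,\eta(D_{q\circledast e})>0.$$
Since $c\circledast a^{\circledast(d-1)}\preceq q\circledast a\circledast a$, the degree-$d$ term of (17) contributes a strict inequality to (18). The other terms contribute weak inequalities. This proves the claim.

The claim gives $h_f(a)\prec h_f(b)$, which completes (A4). For (A5), let $b\notin K$ be an upper bound of a non-empty compact set $K$. Then $b\neq0$, and (18) and compactness give
$$\min_{a\in K}\beta_{h_f(a)}(s_b)>\beta_{h_f(b)}(s_b).$$
If $\sup h_f(K)=h_f(b)$, this contradicts the contact property (20) of Appendix B. ∎

Proposition VI.1 therefore applies to every such ensemble and channel satisfying the gap condition. It remains to identify a channel at which an anchored FP exists.

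Let $(c_\theta)_{0\le\theta\le1}$ be a continuous family of channels with $c_0=\Delta_\infty$ and $c_1=\Delta_0$. The erasure, binary symmetric and Gaussian families are examples. Define the *potential threshold* by
$$\theta_*=\inf\{\theta:\text{some non-zero uncoupled fixed point for }c_\theta\text{ has }U\le0\}.$$
Up to a positive factor, $U(h_g(v),v)$ is the potential of [4].

**Proposition VII.2.** *Consider an LDPC ensemble with positive design rate and $\lambda_2=0$, the channel $c_{\theta_*}$, and any window. Up to translation, the coupled DE equations have exactly one solution that tends to $\Delta_\infty$ at $-\infty$ and is not identically $\Delta_\infty$. This solution is strictly increasing in the degradation order. Its limit at $+\infty$ is the least degraded non-trivial uncoupled fixed point of zero potential, and Proposition VI.1(c) holds.*

*Proof:* We verify the hypotheses of Proposition VI.1.

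The Bhattacharyya functional $B(a)=\mathbb E\sqrt{1-D_a^2}$ is continuous and vanishes only at $0$. It is multiplicative under $\circledast$ and subadditive under $\boxast$. At an uncoupled fixed point we therefore have
$$B(v)\le B(u)^2\le\rho'(1)^2B(v)^2.$$
So non-zero fixed points satisfy $B(v)\ge\rho'(1)^{-2}$, for every channel.

It follows that the triples $(\theta,u,v)$ with $(u,v)$ a non-zero fixed point and $U\le0$ form a compact set. This set contains $(1,\Delta_0,\Delta_0)$, where $U=\int_0^1\rho-\int_0^1\lambda<0$ because the rate is positive. Thus the infimum defining $\theta_*$ is attained. The perfect channel has no non-zero fixed point, so $c_{\theta_*}\ne\Delta_\infty$ and $\theta_*>0$.

Next, as in [4], every minimizer of $v\mapsto U(h_g(v),v)$ is fixed by $T=h_f\circ h_g$. Indeed, the derivative of this function in a direction $\delta$ is
$$\sum_k\gamma_k\,\rho'(1-v_k)\,\delta_k\,(v-Tv)_k.$$
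If $v\ne\Delta_0$, then every $\rho'(1-v_k)$ is positive, so $\delta=Tv-v$ is a descent direction unless $Tv=v$. If $c\ne\Delta_0$, then $\Delta_0$ is not a minimizer: along the open segment from $\Delta_0$ to $c$ we have $\delta_k<0$ and $v_k>c_k\ge(Tv)_k$. If $c=\Delta_0$, then $\Delta_0$ is itself fixed.

Suppose that some fixed point had $U<0$ at $\theta_*$. By continuity, the minimum of $U(h_g(v),v)$ would be negative at some $\theta<\theta_*$. It would be attained at a non-zero fixed point, contrary to the definition of $\theta_*$.

Hence the gap condition holds at $\theta_*$, and $Z$ is non-empty and compact. A point of $Z$ minimizing $H(v)$ is a minimal element. Lemma VII.1 and Proposition VI.1 now apply. ∎

If $Z$ consists only of the fixed point reached by the uncoupled decoder, then $v^0=\Delta_0$ is allowed in Proposition VI.1(c). The recursion (15) is then DE for the terminated half-line with its usual initialization. In this case we obtain, at the threshold, the limiting profile postulated in [6].

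## VIII. Illustrations

### A. Strictly Increasing Scalar Systems

Continuous, strictly increasing scalar update functions form an ordered system on $[0,1]$. Under the SPGC, the gap condition holds and $Z=\{(1,1)\}$. The $(3,6)$-regular and generalized LDPC ensembles on the erasure channel, considered in [1], are of this type.

For these systems, Proposition VI.1 removes the boundedness, moment and support conditions on $w$ from [1, Prop. VII.4]. It also removes the assumptions of monotonicity and of a limit at $+\infty$.

### B. Threshold Update Functions

Fix $\kappa\in(0,1)$. Let $h_f$ and $h_g$ jump from $0$ to $1$ at $\kappa$ and $1-\kappa$, respectively. Then
$$\phi(u,v)=(1-\kappa)u(1-v)+\kappa v(1-u),$$
so the SPGC holds. The pair $f=\mathbb 1_{[s,\infty)}$, $g=\mathbb 1_{[0,\infty)}$ is a front whenever $\Omega(s)=\kappa$.

For a uniform window this front is saturated, so the exceptional case of Proposition IV.1(b) does occur. If the support of $w$ has a gap, take $\kappa$ to be the value of $\Omega$ on the gap. We then get a continuum of fronts that are not translates of each other. Hence Proposition IV.1(a) needs a condition on the support.

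### C. Product Systems

Take two non-interacting copies of a system from Section VIII-A. The product satisfies (A1)–(A3) and the gap condition, and both maps are strictly order-preserving. Its two components can nevertheless be translated independently. So Proposition VI.1 needs a hypothesis linking the coordinates, which is the role of (A4) and (A5).

## IX. Conclusion

Our results concern stationary profiles in the continuum. They do not establish the travelling-wave ansatz of [6] below threshold, where the two limits have different potentials and Lemma V.3 does not apply. At threshold, we proved convergence only for the initial conditions in Proposition VI.1(c). The discrete problem raised in [1] is also not settled here. On a lattice, (11) acquires an error term and profiles cannot be translated continuously.

## Appendix

### A. Spatial Integration

*Proof of Lemma V.1:* The measures in $\mathcal D$ are absolutely continuous, so we may take right-continuous versions throughout. Let $p,q:\mathbb R\to[0,1]$ be non-decreasing and right-continuous, with limits $p_\pm,q_\pm$. Put
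$$\xi(z)=\iint_{\{x\le z<y\}\cup\{y\le z<x\}}\Omega(-|x-y|)\,dp(x)\,dq(y).$$
On this region, $|x-y|\ge L$ unless $x\in(z-L,z+L]$. Therefore
$$0\le\xi(z)\le\Omega(-L)+p(z+L)-p(z-L).$$
In particular, $\xi(-\infty)=0$.

Write $q^w(x)=q_-+\int\Omega(x-y)\,dq(y)$, and similarly for $p^w$. Splitting the integrals at $z$ and using $\Omega(s)+\Omega(-s)=1$, we find
$$\int_{(z,\infty)}q^w\,dp+\int_{(z,\infty)}p^w\,dq=p_+q_+-p(z)q(z)-\xi(z).$$
Integration by parts turns this into
$$\int_z^\infty p\,dq^w+\int_z^\infty q\,dp^w=p_+q_+-(pq^w+qp^w-pq)(z)+\xi(z).$$

For $a\preceq b$, conditions (A1), (A3) and (A4) give
$$\langle h_f(a),b-a\rangle\le F(b)-F(a)\le\langle h_f(b),b-a\rangle.$$
Apply this to successive values of $g^w$ along a partition of a bounded interval. Refine the partition, using dominated convergence in $k$, and then let the right endpoint tend to infinity. This yields
$$\sum_k\gamma_k\int_z^\infty h_f(g^w)_k\,dg_k^w=F(g(+\infty))-F(g^w(z)).$$
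The same holds for $G$, $h_g$ and $f^w$.

Let $\xi_k$ be the function $\xi$ for $p=f_k$ and $q=g_k$. Summing over $k$ gives
$$\mathcal D(z)=U_+-E(z)+\sum_k\gamma_k\xi_k(z).$$
The bound on $\xi$ gives (12), and letting $z\to-\infty$ gives (11). ∎

### B. Suprema in the Degradation Order

It is known that binary-input channels form a lattice under degradation; see [16]. We derive the two properties needed above.

The curves $\beta_a$ are exactly the continuous convex functions on $[0,1]$ with slopes in $[0,1]$ and value $1$ at $1$. Convergence in $\mathcal X$ is equivalent to uniform convergence of these curves.

Let $K\subset\mathcal X$ be non-empty and compact. Put $m=\min_{a\in K}\beta_a$, and let $\hat m$ be its greatest convex minorant. Then
$$\max(m(0),s)\le\hat m(s)\le m(s).$$
So $\hat m$ is continuous, $\hat m(0)=m(0)$, $\hat m(1)=1$, and its slopes lie in $[0,1]$. It is therefore the curve of a density, and this density is $\sup K$.

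If $K_n\downarrow K$, then $m_n\uparrow m$ pointwise by compactness, and uniformly by Dini's theorem. Taking convex minorants does not increase uniform distances. Hence $\sup K_n\to\sup K$, which proves (A2).

Finally, suppose that $s\in(0,1)$ and $\hat m(s)<m(s)$. Then $\hat m$ is affine near $s$, so $D_{\sup K}$ has no mass near $s$. Together with $\hat m(0)=m(0)$, this gives the contact property
$$\beta_{\sup K}(s)=\min_{a\in K}\beta_a(s)\qquad\text{for every }s\in[0,1)\text{ in the support of }D_{\sup K}.\tag{20}$$
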